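\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Rapid mixing for geometric Lorenz attractors]
{A short proof of rapid mixing \\ for geometric Lorenz attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

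\begin{abstract}
We give a short proof of the theorem of Ara\'ujo, Melbourne and Varandas that strongly dissipative geometric Lorenz attractors have superpolynomial decay of correlations. The proof works with the first return map itself. It needs no inducing scheme, no unstable manifolds and no temporal distortion function, and it shows that strong dissipativity can be dropped.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The long-term statistics of a chaotic flow $Z_t$ are described by its physical, or SRB, measure $\mu$. How quickly the flow forgets its initial condition is measured by the correlation function
\[
\rho_{v,w}(t)=\int v\;w\circ Z_t\,d\mu-\int v\,d\mu\int w\,d\mu .
\]
The flow is \emph{rapidly mixing} if $\rho_{v,w}$ decays at any prescribed polynomial rate once the observables $v$ and $w$ are smooth enough.

A basic example is provided by the equations of Lorenz~\cite{Lo63},
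\begin{equation}\label{eq-lorenz}
\dot x=10(y-x),\qquad \dot y=28x-y-xz,\qquad \dot z=xy-\tfrac83z .
\end{equation}
Geometric Lorenz attractors were introduced in~\cite{ABS77,GW79} as models for~\eqref{eq-lorenz}, and Tucker~\cite{Tu02} validated the model. Luzzatto, Melbourne \& Paccaut~\cite{LMP05} proved that these attractors are mixing. Ara\'ujo \& Varandas~\cite{AV12} obtained an exponential rate for an open set of them, which does not include~\eqref{eq-lorenz}.

Ara\'ujo, Melbourne \& Varandas~\cite{AMV15} proved rapid mixing for all geometric Lorenz attractors that are \emph{strongly dissipative}. This means that the divergence is negative and that the eigenvalues at the equilibrium satisfy $\lambda_u+\lambda_{ss}<\lambda_s$. The condition holds for~\eqref{eq-lorenz}, and it makes the strong stable foliation of the flow $C^{1+\epsilon}$. Ara\'ujo \& Melbourne~\cite{AM16} then improved the rate to exponential. Without smoothness of that foliation, they obtained rapid mixing for an open and dense set of flows~\cite{AM19}, and noted that rates valid for every flow seemed out of reach.

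\subsection{Statement of results}

We use the definition of geometric Lorenz attractor from~\cite{AMV15}, with strong dissipativity omitted. It is recalled in Section~\ref{sec-def}.

\begin{maintheorem}\label{thm-main}
Let $G$ be a $C^\infty$ vector field on $\R^3$ with a geometric Lorenz attractor. Let $Z_t$ be its flow and $\mu$ the SRB measure. For every $\gamma>0$ there exist $C>0$ and $k\ge1$ such that
\[
|\rho_{v,w}(t)|\le C\|v\|_{C^1}\|w\|_{C^k}\,t^{-\gamma}
\]
for all $v\in C^1(\R^3)$, $w\in C^k(\R^3)$ and $t>0$.
\end{maintheorem}

This contains the rapid mixing theorem of~\cite{AMV15}.

\begin{remark}
The definition includes a $C^{1+\epsilon}$ stable foliation for the Poincar\'e map, but we assume nothing about the strong stable foliation of the flow. For the verification of the definition in the case of~\eqref{eq-lorenz}, see~\cite{Tu02,AMV15,AM17}. We do not revisit the limit laws for time-$1$ maps that are derived from rapid mixing in~\cite{AMV15}, nor the exponential rate of~\cite{AM16}.
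\end{remark}

\subsection{Comments and organization of the paper}

The proof in~\cite{AMV15} first establishes smoothness of the strong stable foliation. It then builds Markov inducing schemes and, through Pesin theory, a local product structure. A Liv\v{s}ic regularity theorem shows that the temporal distortion function is nonzero, and its range on a subsystem is shown to have positive dimension. Finally it applies the general theory of~\cite{Me07,Me09}. The proof in~\cite{AM16} rests on the same geometric work and adds Dolgopyat's $L^2$ iteration.

None of this is used here. Besides the standard description of $\mu$, the one result we quote about the dynamics is Keller's theorem~\cite{Ke85} on the untwisted transfer operator of an expanding interval map.

The main step is a polynomial bound, in the frequency $b$, for the resolvent of the twisted transfer operator of the Lorenz map. We work with functions of bounded $p$-variation. By the pigeonhole principle, such a function is nearly constant on one of polynomially many disjoint preimages of a fixed interval. We send two inverse branches into that preimage, one of which passes close to the singularity. The difference of their flight times covers a long interval, so somewhere the two branches have opposite phases. They therefore cancel on an interval of polynomially small length, and one such interval is enough.

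Several ideas are borrowed. Playing the divergence of the roof function against a regular preimage of a point on the singular orbit is the idea behind~\cite{LMP05}, also used in~\cite{AMV15}. Lemma~\ref{lem-branches} is a quantitative form of it. Cancellation between two inverse branches, and the sufficiency of polynomial bounds, are due to Dolgopyat~\cite{Do98a,Do98b}. The use of the Laplace transform goes back to Pollicott~\cite{Po85}; see~\cite{BBM19} for a treatment of the stable direction in that framework. Butterley~\cite{Bu14} studied twisted operators for Lorenz semiflows without inducing, and continued the Laplace transform meromorphically, though without obtaining a mixing rate. The coboundary in Lemma~\ref{lem-chi} is Sinai's~\cite{Si72}, and the approximation in Lemma~\ref{lem-average} follows~\cite{AGY06,BM17}.

Section~\ref{sec-geom} contains the definitions and three elementary estimates. Section~\ref{sec-transfer} sets up the transfer operators, and Section~\ref{sec-cancel} proves the resolvent bound. Theorem~\ref{thm-main} is deduced in Section~\ref{sec-mixing}.

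\subsection*{Notation}
The constants $C>0$ and $\theta\in(0,1)$ may differ at each occurrence. For $s\in\C$ we write $b=\Im s$ and $B=2+|b|$. Since $B\ge2$, constant factors can be absorbed into $B^C$. The H\"older exponent $\epsilon>0$ is decreased finitely many times in Section~\ref{sec-geom} and is fixed afterwards. Norms of observables are taken on a ball containing the forward orbit of the cross-section.

\section{Geometry of the return map}\label{sec-geom}

\subsection{Geometric Lorenz attractors}\label{sec-def}

The vector field $G$ has an equilibrium at the origin with real eigenvalues $\lambda_{ss}<\lambda_s<0<-\lambda_s<\lambda_u$. Set
\[
a=1/\lambda_u,\qquad \eta=-a\lambda_s\in(0,1),\qquad \beta=-a\lambda_{ss}>\eta .
\]
The flow is linear in $C^{1+\epsilon}$ coordinates on a cube $[-1,1]^3$, whose top face contains a cross-section $X$. A point $(x_1,x_2,1)\in X$ with $x_1\ne0$ leaves the cube after time $-a\log|x_1|$, at the point
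\begin{equation}\label{eq-local}
(\sgn x_1,\;x_2|x_1|^\beta,\;|x_1|^\eta).
\end{equation}
From each of the two exit faces it returns to $X$ in bounded time, with a transition map and a flight time of class $C^{1+\epsilon}$. This defines the return time $r$, with $\inf r>0$, and the Poincar\'e map $f(z)=Z_{r(z)}z$.

The map $f$ preserves a $C^{1+\epsilon}$ foliation that has $\{x_1=0\}$ as a leaf. Thus there are $C^{1+\epsilon}$ coordinates $z=(x,y)$ on $X=I\times I$, where $I=[-1,1]$, in which this leaf is $\{x=0\}$ and $f(x,y)=(Tx,f_2(x,y))$. The \emph{Lorenz map} $T$ is undefined at $0$. The remaining requirements are as follows.
\begin{itemize}
\item[(L1)] $|f^n(x,y)-f^n(x,y')|\le C\theta^n$ wherever $f^n$ is defined.
\item[(L2)] $T'(x)\ge C^{-1}|x|^{\eta-1}$ and $(T^n)'\ge C^{-1}\theta^{-n}$.
\item[(L3)] $T(1)<1$, and $T$ is \emph{locally eventually onto}: every open interval $U\subset I$ has an image $T^nU$ containing $(0,1)$.
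\end{itemize}

\begin{remark}
The inequality $T(1)<1$ is part of the definition in~\cite{LMP05} and is left implicit in~\cite{AMV15}. It is forced for an attractor: a fixed point at $x=1$ would give a periodic orbit whose unstable manifold leaves the attractor.
\end{remark}

We record the standard consequences of~\eqref{eq-local}; compare~\cite[Proposition~2.6]{HM07}. The ratio $x_1/x$ is H\"older and bounded away from zero. By the chain rule, $|x|^{1-\eta}Df$ is H\"older on each half of $X$, and $|\det Df|\le C|x|^{\beta+\eta-1}$. Since $\det Df=T'\,\partial_yf_2$, condition (L2) gives
\begin{equation}\label{eq-Df}
\|Df\|\le C|x|^{\eta-1}\le CT',\qquad |\partial_yf_2|\le C|x|^\beta .
\end{equation}
Also $f$ is H\"older on each half of $X$, and $|x|^{\eta-1}/T'$ is H\"older on each half of $I$. Finally,
\begin{equation}\label{eq-roof}
r(z)=-a\log|x|+a_\pm+\tilde r(z)\quad\text{for }\pm x>0,\qquad \tilde r\in C^\epsilon(X),
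\end{equation}
where $a_\pm$ is the flight time from $(\pm1,0,0)$ to $X$.

Let $\pi(x,y)=x$. The SRB measure is ergodic and is given by
\begin{equation}\label{eq-srb}
\int v\,d\mu=\frac1{\bar r}\int_X\int_0^{r(z)}v(Z_tz)\,dt\,d\nu(z),\qquad \bar r=\int r\,d\nu ,
\end{equation}
where $\nu$ is an $f$-invariant probability measure and $\pi_*\nu$ is absolutely continuous; see~\cite{APPV}.

\begin{lemma}\label{lem-cover}
\textup{(a)} If $U\subset I$ is an open interval, then $T^nU\supset[0,1)$ for all large~$n$.

\textup{(b)} There exists $j\ge2$ such that the one-sided limit $x_*=T^j(0^-)$ lies in $[0,1)$.
\end{lemma}

\begin{proof}
Note that (L3) forces $T(0^-)=1$.

(a) The set $\cN=\{n\ge0:T^n(0,1)\supset(0,1)\}$ is closed under addition. If the open set $T^n(0,1)$ meets $(0,1)$, then (L3), applied in the intersection, gives $k$ with $k,\,n+k\in\cN$. By expansion, some $T^i(0,1)$ contains $0$. The previous observation then applies to both $n=i$ and $n=i+1$. So $\gcd\cN=1$, and $\cN$ contains all large integers. Hence $T^nU\supset(0,1)$ and $0\in T^{n+i}U$ for all large $n$.

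(b) We have $Tx>x$ on $(-1,0)$, since otherwise $T$ would map $[-1,x]$ into itself, contrary to (L2). As $T(0^-)=1$, no orbit stays in $(-1,0)$ forever. So the orbit of $T^2(0^-)=T(1)\in(-1,1)$ enters $[0,1)$.
\end{proof}

\subsection{The roof function}

By~\eqref{eq-Df}, we can fix $K\ge2$ such that $|fz-fz'|\le K|x|^{-1}|z-z'|$ whenever $|z-z'|\le|x|/2$. Let $X'\subset X$ be the set of points whose orbit never meets $\{x=0\}$. It omits only countably many leaves. On $X'$ define
\[
\omega_n(x)=K^{-n}\prod_{j=0}^{n-1}|T^jx| ,\qquad\text{so that}\quad\omega_0=1,\quad \omega_{n+1}\le\tfrac12\omega_n .
\]

\begin{lemma}\label{lem-omega}
There exists $\kappa>0$ such that for all $z,z'\in X'$ and $n\ge0$:
\begin{itemize}
\item[(a)] if $x=x'$, then $|f^nz-f^nz'|\le C\omega_n(x)^\kappa$;
\item[(b)] if $|z-z'|\le\omega_n(x)$, then $|f^jz-f^jz'|\le|z-z'|/\omega_j(x)$ for $0\le j\le n$.
\end{itemize}
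\end{lemma}

\begin{proof}
In (a), the distance is at most $2C^n\omega_n^\beta$ by~\eqref{eq-Df}, and at most $C\theta^n$ by (L1). Take the geometric mean with weights $\alpha$ and $1-\alpha$, where $\alpha>0$ is so small that $C^\alpha\theta^{1-\alpha}\le1$.

Part (b) follows by induction on $j$. The estimate for $j<n$ gives $|f^jz-f^jz'|\le\omega_n/\omega_j\le|T^jx|/2$, so the defining property of $K$ applies.
\end{proof}

\begin{lemma}\label{lem-chi}
There is a H\"older function $\chi:X\to\R$ such that $\tau=r-\chi+\chi\circ f$ depends only on $x$. The function $\tau(x)+a\log|x|$ is H\"older on each half of~$I$.
\end{lemma}

\begin{proof}
For $z=(x,y)\in X'$, set
\[
\chi(z)=\sum_{j\ge0}\big\{\tilde r(f^jz)-\tilde r(f^j(x,0))\big\}.
\]
By Lemma~\ref{lem-omega}(a), the $j$th term is $O(\omega_j(x)^{\kappa\epsilon})$.

Let $z,z'\in X'$ with $d=|z-z'|\in(0,1]$. Let $n$ be the largest integer with $\max\{\omega_n(x),\omega_n(x')\}\ge d^{1/2}$, and suppose that the maximum is attained at $x$. For $j\le n$, apply Lemma~\ref{lem-omega}(b) to the pair $z,z'$ and to the pair $(x,0),(x',0)$. This gives
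\[
|\chi(z)-\chi(z')|\le C\sum_{j\le n}\Big(\frac d{\omega_j(x)}\Big)^\epsilon
+C\sum_{j>n}\big(\omega_j(x)^{\kappa\epsilon}+\omega_j(x')^{\kappa\epsilon}\big)
\le Cd^{\epsilon/2}+Cd^{\kappa\epsilon/2}.
\]
So $\chi$ extends to a H\"older function on $X$.

If $x=x'$, then $\chi(z)-\chi(z')=r(z)-r(z')+\chi(fz)-\chi(fz')$. Hence $\tau$ depends only on $x$. The last statement follows from~\eqref{eq-roof}, because $f$ is H\"older on each half of $X$.
\end{proof}

We write $\tau_n=\sum_{j<n}\tau\circ T^j$. The function $\tau$ is bounded below, though it need not be positive.

\subsection{Observables}

Let $\delta=(1-\eta)/5$ and $0<\sigma\le\delta/(3a)$. For $v\in C^1(\R^3)$ and $|\Re s|\le\sigma$, define
\[
v_s(z)=e^{-s\chi(z)}\int_0^{r(z)}e^{st}\,v(Z_tz)\,dt .
\]

\begin{lemma}\label{lem-obs}
After decreasing $\epsilon$, we have $\big\||x|^\delta v_s\big\|_{C^\epsilon(X)}\le CB\|v\|_{C^1}$.
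\end{lemma}

\begin{proof}
Let $\|v\|_{C^1}=1$, $V=|x|^\delta v_s$ and $d=|z-z'|\le1$. By~\eqref{eq-roof},
\begin{equation}\label{eq-V1}
|V(z)|\le C|x|^\delta re^{\sigma r}\le C|x|^{\delta/2}.
\end{equation}
Suppose that $d\le|x|/2$. Then $|r(z)-r(z')|\le Cd^\epsilon/|x|$ and $|e^{-s\chi(z)}-e^{-s\chi(z')}|\le CBd^\epsilon$. Gronwall's inequality gives $|Z_tz-Z_tz'|\le Ce^{Ct}d\le C|x|^{-C}d$ for $0\le t\le r(z)$. Hence, for some $C_1\ge1$,
\begin{equation}\label{eq-V2}
|V(z)-V(z')|\le CB|x|^{-C_1}d^\epsilon .
\end{equation}
Now take any pair with $|x|\ge|x'|$, and let $\alpha=\epsilon/(2C_1)$. If $|x|\ge2d^\alpha$, then~\eqref{eq-V2} gives $|V(z)-V(z')|\le CBd^{\epsilon/2}$. Otherwise~\eqref{eq-V1} gives $|V(z)-V(z')|\le Cd^{\alpha\delta/2}$.
\end{proof}

We now fix $\epsilon$ so that it serves for all the H\"older functions above. Since $|\tau(x)|\le C\log(K/|x|)$, we have $|\tau_n|\le C\log(1/\omega_n)$. So we can fix $\sigma$ small enough that
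\begin{equation}\label{eq-sigma}
|e^{-s\tau}|\le C|x|^{-\delta}\quad\text{and}\quad
|e^{-s\tau_n}|\,\omega_n^{\kappa\epsilon}\le\theta^n\qquad\text{for }|\Re s|\le\sigma .
\end{equation}

\section{Transfer operators}\label{sec-transfer}

\subsection{Bounded $p$-variation}

Let $p\ge1/\epsilon$. For $u:I\to\C$, set
\[
\var_pu=\sup_{x_0<\dots<x_N}\Big(\sum_i|u(x_i)-u(x_{i-1})|^p\Big)^{1/p},
\qquad \|u\|=|u|_\infty+\var_pu .
\]
If $\|u\|<\infty$, then $u$ has one-sided limits and at most countably many discontinuities. We identify functions that agree outside a countable set. Norms are computed with the version that is right continuous (left continuous at $1$), which minimizes both terms. This gives a Banach algebra $\cV_p$. It contains the functions that are $C^\epsilon$ on each half of $I$. We write $|u|_1=\int_I|u|\,dx$.

Since $T$ has two monotone branches, the operators $u\mapsto u\circ T$ and $Su(x)=\sum_{Tx'=x}u(x')$ are bounded on $\cV_p$. For $|\Re s|\le\sigma$, define
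\[
g_s=e^{-s\tau}/T',\qquad L_su=S(g_su),\qquad L=L_0 .
\]
For bounded $\psi$ and $u$, a change of variables gives
\begin{equation}\label{eq-dual}
\int\psi\,L_su\,dx=\int e^{-s\tau}\,(\psi\circ T)\,u\,dx .
\end{equation}

By Lemma~\ref{lem-chi}, $|x|^{-\delta}g_s$ is the product of $|x|^\zeta$, where $\zeta=4\delta+as$, and a function with $C^\epsilon$ norm $O(B)$ on each half of $I$. The total variation of $|x|^\zeta$ is $2|\zeta|/\Re\zeta=O(B)$. Hence
\begin{equation}\label{eq-weight}
\big\||x|^{-\delta}g_s\big\|\le B^C,\qquad \|g_s\|\le B^C,\qquad \|L_s\|\le B^C .
\end{equation}
A locally bounded family in $\cV_p$ or $C^\epsilon(X)$ that is pointwise holomorphic in $s$ is holomorphic in norm, since Cauchy's formula bounds the norms of its Taylor coefficients. Thus the three families in~\eqref{eq-weight}, and the one in Lemma~\ref{lem-obs}, are holomorphic for $|\Re s|<\sigma$.

\subsection{Lasota--Yorke inequality and spectral gap}

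We use Keller's theorem in the following form.

\begin{theorem}[Keller~\cite{Ke85}]\label{thm-keller}
Let $T$ be an interval map with finitely many monotone $C^1$ branches, and let $L$ be its transfer operator with respect to Lebesgue measure. Suppose that $\var_p(1/|T'|)<\infty$ and that $\inf|(T^n)'|>1$ for some $n$. Then there exist $d\ge1$, $C>0$ and $\theta\in(0,1)$ with the following property. For each $u\in\cV_p$ there is $u_\infty\in L^\infty$ such that
\[
|L^{dn}u-u_\infty|_\infty\le C\theta^n\|u\|\qquad\text{for all }n\ge0 .
\]
\end{theorem}

Indeed, it is shown in~\cite{Ke85} that $L$ is quasicompact on a Banach space $BV_{1,1/p}$, with continuous inclusions $\cV_p\subset BV_{1,1/p}\subset L^\infty$. Its peripheral eigenvalues are semisimple and are roots of unity, and $d$ is a common multiple of their orders. The theorem applies to the Lorenz map by (L2) and~\eqref{eq-weight}. In particular,
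\[
M=\sup_n|L^n1|_\infty<\infty .
\]

\begin{lemma}\label{lem-LY}
$\|L_{ib}^nu\|\le B^C(\theta^n\|u\|+|u|_\infty)$ for all $b\in\R$, $n\ge0$ and $u\in\cV_p$.
\end{lemma}

\begin{proof}
Write $L_{ib}^nu=\sum_hW_h\cdot u\circ h$. Here $h$ runs over the inverse branches of $T^n$, and $W_h$ equals $h'e^{-ib\tau_n\circ h}$ on the domain of $h$ and $0$ elsewhere. We extend each $h$ continuously to $I$ by constants. We have $\sum_h|W_h|\le M$ and $|W_h|\le C\theta^n$, and~\eqref{eq-weight} gives $\sum_h\|W_h\|\le B^{Cn}$ for $n\ge1$.

The increment of $L_{ib}^nu$ between $x_{i-1}$ and $x_i$ is
\[
\sum_hW_h(x_i)\{u(hx_i)-u(hx_{i-1})\}+\sum_h\{W_h(x_i)-W_h(x_{i-1})\}\,u(hx_{i-1}).
\]
By H\"older's inequality, the $p$th power of the modulus of the first sum is at most
\[
M^{p-1}C\theta^n\sum_h|u(hx_i)-u(hx_{i-1})|^p .
\]
The intervals $[hx_{i-1},hx_i]$ have disjoint interiors as $h$ and $i$ vary. So Minkowski's inequality gives
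\[
\var_p(L_{ib}^nu)\le(M^{p-1}C\theta^n)^{1/p}\var_pu+B^{Cn}|u|_\infty .
\]
Fix $n$, independently of $b$, so that the first coefficient is at most $\frac12$. Now iterate, using $|L_{ib}^ju|_\infty\le M|u|_\infty$ for all $j$, and use~\eqref{eq-weight} for the remaining iterates.
\end{proof}

\begin{corollary}\label{cor-gap}
The measure $\pi_*\nu$ has a density $\varphi\in\cV_p$, and
\[
\Big\|L^nu-\varphi\int u\,dx\Big\|\le C\theta^n\|u\|\qquad\text{for all }u\in\cV_p .
\]
Moreover, $\varphi\ge c_0>0$ on some nondegenerate compact interval $J\subset(0,1)$.
\end{corollary}

\begin{proof}
The limits $u_\infty$ in Theorem~\ref{thm-keller} are fixed by $L^d$, and they lie in $\cV_p$ by Lemma~\ref{lem-LY}. A nonzero nonnegative fixed point of $L^d$ in $\cV_p$ is positive on an interval. By Lemma~\ref{lem-cover}(a), it is then positive almost everywhere on $(0,1)$.

Let $u$ be real with $\int u\,dx=0$. The positive and negative parts of $u_\infty$ have equal integrals. They are fixed by $L^d$, because $L^d$ is positive and preserves integrals. They cannot both be positive on $(0,1)$, so $u_\infty=0$. Hence $|L^nu|_\infty\le C\theta^n\|u\|$. Applying Lemma~\ref{lem-LY} to $L^nu$ gives $\|L^{2n}u\|\le C\theta^n\|u\|$.

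Thus $L^n$ decays exponentially on functions of integral zero. In particular, $\frac12L^n1$ converges in $\cV_p$ to an invariant density $\varphi$, and the stated estimate follows. Since $\cV_p$ is dense in $L^1$, there is no other invariant density. Take for $J$ a small interval around a point of $(0,1)$ where $\varphi$ is positive and continuous.
\end{proof}

\subsection{Averaging along stable leaves}

For bounded $V:X\to\C$, let $\Pi V$ denote the density of $\pi_*(V\nu)$.

\begin{lemma}\label{lem-average}
If $p$ is large enough, then $\Pi:C^\epsilon(X)\to\cV_p$ is bounded.
\end{lemma}

\begin{proof}
Let $\|V\|_{C^\epsilon}=1$, $V_n(x)=V(f^n(x,0))$ and $u_n=L^n(\varphi V_n)$. For bounded $\psi$, invariance of $\nu$ and (L1) give
\[
\Big|\int(\Pi V-u_n)\psi\,dx\Big|
=\Big|\int(V\circ f^n-V_n\circ\pi)\;\psi\circ T^n\circ\pi\,d\nu\Big|
\le C\theta^n|\psi|_1 .
\]
So $|\Pi V-u_n|_\infty\le C\theta^n$.

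By~\eqref{eq-Df}, the curve $x\mapsto f^n(x,0)$ has speed at most $C^n(T^n)'$. It therefore consists of at most $2^n$ arcs, each of length at most $2C^n$. With $q=1/\epsilon$, it follows that $\var_qV_n\le C^{n+1}$, and hence $\var_qu_n\le C^{n+1}$. Apply the inequality
\[
\var_pu\le(2|u|_\infty)^{1-q/p}(\var_qu)^{q/p}
\]
to $u=u_{n+1}-u_n$. For large $p$ it gives $\|u_{n+1}-u_n\|\le C\theta^n$, and we sum over~$n$.
\end{proof}

We fix such a $p$ for the rest of the paper.

\section{Cancellation from the singularity}\label{sec-cancel}

In the next two statements $b_0>0$ is arbitrary, and constants may depend on it. Recall that $\varphi\ge c_0$ on $J$.

\begin{lemma}\label{lem-branches}
There is a compact interval $J_*\subset I$ with the following property. For every $m\ge1$ there exist $n\le Cm$ and $2^m$ disjoint intervals $Y\subset J$. For each $Y$ there are two inverse branches $h_0,h_1:J_*\to Y$ of $T^n$, distinct at every point, such that:
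\begin{itemize}
\item[(a)] $h_0',\,h_1'\ge C^{-m}$;
\item[(b)] $\Psi=\tau_n\circ h_1-\tau_n\circ h_0$ has $\epsilon$-H\"older constant at most $C$;
\item[(c)] the interval $\Psi(J_*)$ has length at least $2\pi/b_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We first construct the intervals. Choose disjoint open intervals $U_0,U_1\subset J$. By Lemma~\ref{lem-cover}(a) and (L2), there is $k$ such that $T^kU_0$ and $T^kU_1$ contain $J$ and $(T^k)'\ge2$. Each point of $J$ thus has a compact neighborhood carrying an inverse branch of $T^k$ into $U_0$ and another into $U_1$. Take a finite subcover, and a Lebesgue number $\ell\le|J|$ for it. Then every subinterval of $J$ of length at most $\ell$ carries two such branches $h$, and they satisfy
\[
C^{-1}\le h'\le\tfrac12,\qquad \|\tau_k\circ h\|_{C^\epsilon}\le C .
\]
Their images are again subintervals of $J$ of length at most $\ell$.

Fix an open interval $U\subset J$ of length $\ell$ and iterate $m$ times. We obtain $2^m$ inverse branches $H:U\to J$ of $T^{km}$, with disjoint images $Y=H(U)$ and with $H'\ge C^{-m}$. The $\epsilon$-H\"older constant of $\tau_{km}\circ H$ is at most $C_0=C\sum_{i\ge0}2^{-i\epsilon}$, which does not depend on $m$.

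Next we bring in the singularity. Let $x_*=T^j(0^-)$ be as in Lemma~\ref{lem-cover}(b). By Lemma~\ref{lem-cover}(a), there exist $l>j$ and $y_0,y_1\in U$ such that
\[
T^ly_0=x_*,\qquad T^{l-j}y_1=0 .
\]
For $i=0,1$, the map $T^l$ sends an interval with right endpoint $y_i$ diffeomorphically onto an interval with right endpoint $x_*$. Let $e_i$ be its inverse. As $x\uparrow x_*$, the sum $\tau_l(e_0x)$ converges to $\tau_l(y_0)$. In contrast, $\tau_l(e_1x)\to\infty$, because $T^{l-j}e_1x\to0$ and $\tau$ is bounded below. So we can choose a compact interval $J_*$ to the left of $x_*$, with $e_i(J_*)\subset U$, on which
\[
\Psi_0=\tau_l\circ e_1-\tau_l\circ e_0
\]
is positive and has range of length at least $2\pi/b_0+2C_0$. This choice is independent of $m$. On $J_*$ we have $e_0\ne e_1$ and $C^{-1}\le e_i'\le C$, and $\Psi_0$ is $C^\epsilon$.

Set $n=km+l$ and $h_i=H\circ e_i$. Then (a) is clear, and
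\[
\Psi=\Psi_0+(\tau_{km}\circ H)\circ e_1-(\tau_{km}\circ H)\circ e_0 .
\]
This gives (b). It also gives $|\Psi-\Psi_0|\le C_0$, and hence (c).
\end{proof}

\begin{proposition}\label{prop-resolvent}
For $|b|\ge b_0$, the operator $1-L_{ib}$ is invertible on $\cV_p$, and $\|(1-L_{ib})^{-1}\|\le B^C$.
\end{proposition}

\begin{proof}
Write $P=L_{ib}$. Suppose that
\[
\|u\|=1,\qquad t\in[0,1],\qquad \|u-tPu\|\le\xi,\qquad 0<\xi<1 .
\]
We show that $\xi\ge B^{-C}$. The operators $1-tP$ are then bounded below by $B^{-C}$, uniformly in $t$, so invertibility propagates from $t=0$ to $t=1$ by Neumann series. By Lemma~\ref{lem-LY} and telescoping,
\begin{equation}\label{eq-almost}
\|u-t^nP^nu\|\le nB^C\xi\qquad\text{for all }n\ge1 .
\end{equation}

\smallskip\noindent\emph{Step 1: the modulus of $u$.}
Take $n=\lceil\xi^{-1/2}\rceil$, so that $\theta^n+n\xi\le C\xi^{1/2}$. Since $|P^nu|\le L^n|u|$, Corollary~\ref{cor-gap} and~\eqref{eq-almost} give
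\begin{equation}\label{eq-modulus}
|u|\le|u|_1\,\varphi+B^C\xi^{1/2}.
\end{equation}
By~\eqref{eq-almost}, Lemma~\ref{lem-LY} and~\eqref{eq-modulus},
\[
1=\|u\|\le B^C(|u|_\infty+\xi^{1/2})\le B^C(|u|_1+\xi^{1/2}).
\]
So either $\xi\ge B^{-C}$, and we are done, or the number $\Delta=c_0|u|_1$ is at least $B^{-C}$. Assume the latter.

\smallskip\noindent\emph{Step 2: an interval on which $u$ is nearly constant.}
Let $m\ge1$ be least with $2^{-m/p}\le\Delta/8$. Then $m\le C\log B$. Since $\var_pu\le1$, the oscillation of $u$ is at most $\Delta/8$ on one of the $2^m$ intervals $Y$ of Lemma~\ref{lem-branches}. By part (a) of that lemma, $|Y|\ge B^{-C}$. Integrating~\eqref{eq-modulus} over $I\setminus Y$, we find
\[
\int_Y|u|\,dx\ge|u|_1\int_Y\varphi\,dx-B^C\xi^{1/2}\ge\Delta|Y|-B^C\xi^{1/2}.
\]
So either $\xi\ge B^{-C}$, and we are done, or $|u(y)|\ge\Delta/2$ for some $y\in Y$. In the latter case $|u-u(y)|\le|u(y)|/4$ on $Y$. Hence $|u|\ge\Delta/4$ on $Y$, and the argument of $u$ varies there by at most $2\arcsin\frac14<\pi/4$.

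\smallskip\noindent\emph{Step 3: cancellation.}
Now let $n$, $h_0$, $h_1$ and $\Psi$ be given by Lemma~\ref{lem-branches} for this $Y$. By (c), the function $b\Psi$ takes a value in $\pi+2\pi\Z$. By (b), it stays within $\pi/4$ of that value on an interval $J'\subset J_*$ of length at least $B^{-C}$. For $x\in J'$, consider the two terms
\[
\zeta_i=h_i'(x)\,e^{-ib\tau_n(h_ix)}\,u(h_ix),\qquad i=0,1,
\]
of the sum defining $P^nu(x)$. They make an angle of at least $\pi/2$, so
\[
|\zeta_0+\zeta_1|\le(|\zeta_0|^2+|\zeta_1|^2)^{1/2}\le|\zeta_0|+|\zeta_1|-\tfrac12\min_i|\zeta_i| .
\]
Also $|\zeta_i|\ge C^{-m}\Delta/4\ge B^{-C}$. Thus $|P^nu|\le L^n|u|-B^{-C}$ on $J'$, while $|P^nu|\le L^n|u|$ everywhere. Integrating, and using~\eqref{eq-almost},
\[
|u|_1\le|P^nu|_1+nB^C\xi\le|u|_1-B^{-C}+nB^C\xi .
\]
Since $n\le C\log B$, we conclude that $\xi\ge B^{-C}$.
\end{proof}

\begin{corollary}\label{cor-region}
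There exist $b_0\in(0,\sigma/3)$ and $A\ge1$, with $2^{-A}\le b_0$, such that:
\begin{itemize}
\item[(a)] $(1-L_s)^{-1}$ is holomorphic for $0<|s|<3b_0$, with at most a pole at $0$;
\item[(b)] $(1-L_s)^{-1}$ exists and has norm at most $B^C$ when $|b|\ge b_0$ and $|\Re s|\le B^{-A}$.
\end{itemize}
\end{corollary}

\begin{proof}
By Corollary~\ref{cor-gap} and analytic perturbation theory, for small $s$ the operator $L_s$ has a simple eigenvalue $\lambda(s)$ near $1$, and the rest of its spectrum stays away from $1$. The eigenvalue and its projection are holomorphic in $s$. Proposition~\ref{prop-resolvent} shows that $\lambda(ib)\ne1$ for $b\ne0$. So $1-\lambda(s)$ has an isolated zero at $0$, which gives (a) for small $b_0$.

By~\eqref{eq-weight} and Cauchy's estimate, $\|L_s-L_{ib}\|\le B^C|\Re s|$ for $|\Re s|\le\sigma/2$. For large $A$, part (b) follows from Proposition~\ref{prop-resolvent} and a Neumann series.
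\end{proof}

\section{Rapid mixing for the flow}\label{sec-mixing}

Subtracting a constant, we assume that $\int v\,d\mu=0$. For $\Re s>0$, let $\hat\rho_{v,w}(s)=\int_0^\infty e^{-st}\rho_{v,w}(t)\,dt$.

\begin{proposition}\label{prop-laplace}
For $v,w\in C^1(\R^3)$, the function $\hat\rho_{v,w}$ extends holomorphically to a neighborhood of $\Omega=\{\Re s\ge-B^{-A}\}$. On $\Omega$ it satisfies $|\hat\rho_{v,w}(s)|\le B^C\|v\|_{C^1}\|w\|_{C^1}$.
\end{proposition}

\begin{proof}
Let $\|v\|_{C^1}=\|w\|_{C^1}=1$. For $0<\Re s<\sigma$ and $z\in X'$, define the bounded functions
\[
F_s(z)=e^{s\chi(z)}\int_0^\infty e^{-st}w(Z_tz)\,dt,\qquad
D_s(z)=F_s(z)-e^{-s\tau(x)}F_s(Tx,0).
\]

We first continue $D_s$ across the imaginary axis. Splitting the integral at $t=r(z)$ gives $F_s=w_{-s}+e^{-s\tau}F_s\circ f$. Since $\tau_n\ge n\inf r-2|\chi|_\infty$, iteration gives $F_s=\sum_{n\ge0}e^{-s\tau_n}w_{-s}\circ f^n$. Hence
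\[
D_s(z)=w_{-s}(z)+e^{-s\tau(x)}\sum_{n\ge0}e^{-s\tau_n(Tx)}
\big\{w_{-s}(f^n(fz))-w_{-s}(f^n(Tx,0))\big\}.
\]
The points $fz$ and $(Tx,0)$ lie on one leaf. By Lemmas~\ref{lem-omega}(a) and~\ref{lem-obs}, the expression in braces has modulus at most $CB|T^{n+1}x|^{-\delta}\omega_n(Tx)^{\kappa\epsilon}$. By~\eqref{eq-sigma}, the right side is therefore dominated, on the whole strip $|\Re s|<\sigma$, by $CB\,Q(x)$, where
\[
Q(x)=|x|^{-\delta}\sum_{n\ge0}\theta^n|T^{n+1}x|^{-\delta}.
\]
We have $\int|T^nx|^{-4\delta}dx\le M\int|x|^{-4\delta}dx<\infty$, so $Q\in L^2(I)$. Thus the series defines $D_s$ holomorphically on the strip, for almost every $x$ and every $y$.

Next we express $\hat\rho_{v,w}$ in terms of $D_s$. For $0<\Re s<\sigma$, formula~\eqref{eq-srb} gives
\begin{align*}
\bar r\,\hat\rho_{v,w}(s)
&=\int_X\int_0^{r(z)}v(Z_tz)\int_t^\infty e^{s(t-t')}w(Z_{t'}z)\,dt'\,dt\,d\nu\\
&=\int v_sF_s\,d\nu-E(s),
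\end{align*}
where $E(s)$ is the same triple integral with $\int_0^t$ in place of $\int_t^\infty$. Since $r^2e^{\sigma r}\in L^1(\nu)$, the function $E$ is bounded and holomorphic on the strip. By the definitions of $D_s$ and $\Pi$,
\[
\int v_sF_s\,d\nu=\int v_sD_s\,d\nu+\int F_s(x,0)\,q_s(x)\,dx,
\qquad q_s=S\big(|x|^{-\delta}g_s\,\Pi(|x|^\delta v_s)\big).
\]
By~\eqref{eq-weight} and Lemmas~\ref{lem-obs} and~\ref{lem-average}, the family $q_s\in\cV_p$ is holomorphic on the strip, with $\|q_s\|\le B^C$. For every $u\in\cV_p$, formula~\eqref{eq-dual} gives
\[
\int F_s(x,0)\,(1-L_s)u\,dx=\int D_s(x,0)\,u\,dx .
\]
Taking $u=(1-L_s)^{-1}q_s$ wherever the inverse exists, we arrive at
\begin{equation}\label{eq-laplace}
\bar r\,\hat\rho_{v,w}(s)=\int v_sD_s\,d\nu-E(s)+\int D_s(x,0)\,(1-L_s)^{-1}q_s\,dx .
\end{equation}

The right side of~\eqref{eq-laplace} is holomorphic at every point of the strip where $1-L_s$ is invertible. Since $|v_s|\le C|x|^{-\delta}$ and $Q$ are square integrable, it is bounded there by $B^C(1+\|(1-L_s)^{-1}\|)$. Corollary~\ref{cor-region}(b) now proves the proposition in the region $|b|\ge b_0$, $|\Re s|\le B^{-A}$.

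By Corollary~\ref{cor-region}(a), $\hat\rho_{v,w}$ extends to $0<|s|<3b_0$ with at most a pole at $0$. The ergodic theorem gives $s\hat\rho_{v,w}(s)\to0$ as $s\downarrow0$, so there is no pole. The bound on the circle $|s|=2b_0$ then extends to the disk by the maximum principle. At the remaining points of $\Omega$ we have $\Re s\ge B^{-A}$, and the trivial bound $|\hat\rho_{v,w}(s)|\le1/\Re s$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $w\in C^{k+1}$ and $\tilde w=(1+G\cdot\nabla)^kw$. Then
\[
(1+\tfrac d{dt})^k\rho_{v,w}=\rho_{v,\tilde w},\qquad \|\tilde w\|_{C^1}\le C_k\|w\|_{C^{k+1}} .
\]
Write $\rho_{v,w}(t)=e^{-t}R(t)+\rho_1(t)$, where $R$ is the Taylor polynomial of degree $k-1$ of $e^t\rho_{v,w}(t)$ at $0$. The coefficients of $R$ are bounded by $C_k|v|_\infty\|w\|_{C^k}$, so it remains to estimate $\rho_1$.

The derivatives of $\rho_1$ of order less than $k$ vanish at $0$, and $(1+\frac d{dt})^k\rho_1=\rho_{v,\tilde w}$. Hence the Laplace transform of $\rho_1$ is $(1+s)^{-k}\hat\rho_{v,\tilde w}(s)$. For large $k$, Proposition~\ref{prop-laplace} allows us to invert it along $\Re s=1$ and then to move the contour to $\partial\Omega$. This yields
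\begin{align*}
|\rho_1(t)|
&\le C_k\|v\|_{C^1}\|w\|_{C^{k+1}}\int_\R e^{-tB^{-A}}B^{C-k}\,db\\
&\le C_{k,\gamma}\|v\|_{C^1}\|w\|_{C^{k+1}}\;t^{-\gamma}\int_\R B^{A\gamma+C-k}\,db .
\end{align*}
The exponents $A$ and $C$ do not depend on $k$, so the last integral is finite once $k>A\gamma+C+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABS77} V.~S. Afra{\u\i}movi\v{c}, V.~V. Bykov and L.~P. Shil'nikov, The origin and structure of the Lorenz attractor, \emph{Dokl. Akad. Nauk SSSR} \textbf{234} (1977), 336--339.

\bibitem{AM16} V.~Ara\'ujo and I.~Melbourne, Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor, \emph{Ann. Henri Poincar\'e} \textbf{17} (2016), 2975--3004.

\bibitem{AM17} V.~Ara\'ujo and I.~Melbourne, Existence and smoothness of the stable foliation for sectional hyperbolic attractors, \emph{Bull. London Math. Soc.} \textbf{49} (2017), 351--367.

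\bibitem{AM19} V.~Ara\'ujo and I.~Melbourne, Mixing properties and statistical limit theorems for singular hyperbolic flows without a smooth stable foliation, \emph{Adv. Math.} \textbf{349} (2019), 212--245.

\bibitem{AMV15} V.~Ara\'ujo, I.~Melbourne and P.~Varandas, Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps, \emph{Comm. Math. Phys.} \textbf{340} (2015), 901--938.

\bibitem{APPV} V.~Ara\'ujo, M.~J. Pacifico, E.~R. Pujals and M.~Viana, Singular-hyperbolic attractors are chaotic, \emph{Trans. Amer. Math. Soc.} \textbf{361} (2009), 2431--2485.

\bibitem{AV12} V.~Ara\'ujo and P.~Varandas, Robust exponential decay of correlations for singular-flows, \emph{Comm. Math. Phys.} \textbf{311} (2012), 215--246.

\bibitem{AGY06} A.~Avila, S.~Gou\"ezel and J.-C. Yoccoz, Exponential mixing for the Teichm\"uller flow, \emph{Publ. Math. IH\'ES} \textbf{104} (2006), 143--211.

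\bibitem{BBM19} P.~B\'alint, O.~Butterley and I.~Melbourne, Polynomial decay of correlations for flows, including Lorentz gas examples, \emph{Comm. Math. Phys.} \textbf{368} (2019), 55--111.

\bibitem{Bu14} O.~Butterley, Area expanding $C^{1+\alpha}$ suspension semiflows, \emph{Comm. Math. Phys.} \textbf{325} (2014), 803--820.

\bibitem{BM17} O.~Butterley and I.~Melbourne, Disintegration of invariant measures for hyperbolic skew products, \emph{Israel J. Math.} \textbf{219} (2017), 171--188.

\bibitem{Do98a} D.~Dolgopyat, On decay of correlations in Anosov flows, \emph{Ann. of Math.} \textbf{147} (1998), 357--390.

\bibitem{Do98b} D.~Dolgopyat, Prevalence of rapid mixing in hyperbolic flows, \emph{Ergodic Theory Dynam. Systems} \textbf{18} (1998), 1097--1114.

\bibitem{GW79} J.~Guckenheimer and R.~F. Williams, Structural stability of Lorenz attractors, \emph{Publ. Math. IH\'ES} \textbf{50} (1979), 59--72.

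\bibitem{HM07} M.~Holland and I.~Melbourne, Central limit theorems and invariance principles for Lorenz attractors, \emph{J. London Math. Soc.} \textbf{76} (2007), 345--364.

\bibitem{Ke85} G.~Keller, Generalized bounded variation and applications to piecewise monotonic transformations, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{69} (1985), 461--478.

\bibitem{Lo63} E.~N. Lorenz, Deterministic nonperiodic flow, \emph{J. Atmospheric Sci.} \textbf{20} (1963), 130--141.

\bibitem{LMP05} S.~Luzzatto, I.~Melbourne and F.~Paccaut, The Lorenz attractor is mixing, \emph{Comm. Math. Phys.} \textbf{260} (2005), 393--401.

\bibitem{Me07} I.~Melbourne, Rapid decay of correlations for nonuniformly hyperbolic flows, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 2421--2441.

\bibitem{Me09} I.~Melbourne, Decay of correlations for slowly mixing flows, \emph{Proc. London Math. Soc.} \textbf{98} (2009), 163--190.

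\bibitem{Po85} M.~Pollicott, On the rate of mixing of Axiom A flows, \emph{Invent. Math.} \textbf{81} (1985), 413--426.

\bibitem{Si72} Ya.~G. Sinai, Gibbs measures in ergodic theory, \emph{Russian Math. Surveys} \textbf{27} (1972), no.~4, 21--69.

\bibitem{Tu02} W.~Tucker, A rigorous ODE solver and Smale's 14th problem, \emph{Found. Comput. Math.} \textbf{2} (2002), 53--117.

\end{thebibliography}

\end{document}
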